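# BURST NUCLEATION AND THE GROWTH LAW OF TWO-DIMENSIONAL ISLANDS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We derive the growth law of two-dimensional islands that nucleate over a classical barrier during slow deposition. The adatom diffusion field is treated without any mean-field approximation. We prove that, as the flux $F$ tends to zero, nucleation is confined to a single burst and the island centers converge to a point process with no free parameter. The island density is proportional to $F\ln^2(1/F)/\ln\ln(1/F)$, which exceeds the usual rate-equation value by a diverging factor. The mean radius grows with coverage with exponent exactly $1/2$. At low coverage the scaled size distribution collapses to a single size, and the diffraction peak is self-similar with the Airy shape.

## I. INTRODUCTION

The number and sizes of the islands formed in submonolayer deposition are usually calculated from rate equations or by simulation [1–3]. For a fixed critical size $i$ and constant capture numbers, rate equations give an island density proportional to $\Theta^{1/(i+2)}$, where $\Theta$ is the coverage. They replace the adatom density by its average, and the error so made is not controlled. A rigorous treatment that retains the spatial structure exists for point islands on an interval [4]. Its authors list planar substrates, extended islands and larger nucleation thresholds as open directions.

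Diffraction experiments raise the same problem. Zuo and Wendelken [5], for Ag on Si(111), and Li and Vidali [6], for Pb on Cu(001), found self-similar peaks and a mean island size

$$\bar R\sim 1/\mathrm{FWHM}\propto\Theta^n .$$

Ref. [6] asked for a theory of $n$ and of the size distribution, and whether $n$ falls into universality classes. Li, Vidali and Biham [7] reported $n=0.54\pm0.03$ and inferred from this value that nucleation ends early. Here we answer the three questions for islands that nucleate over a classical barrier. The end of nucleation is derived, together with the number and arrangement of the islands it leaves.

Two earlier ideas underlie this work. One is the short nucleation stage of LaMer and Dinegar [8], whose mean-field theory for films is reviewed in [9]. The other is the zone around each nucleus in which further nucleation is excluded [10,11]. Closest to the present work, Kuchma, Markov and Shchekin [12] used such zones to describe how non-stationary diffusion modifies the mean-field theory of droplet formation. In these theories a sharp zone is an assumption. We obtain the zone, its radius and the nucleation history as limits of the diffusion problem.

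## II. MODEL

We use an island-dynamics model of the type introduced in [13], with circular islands. The area per atom and the diffusion coefficient are set to one. The substrate is a square torus of side $L$, which we regard as a periodic plane when convenient. Let $u$ be the adatom density in excess of its equilibrium value, and count the coverage $\Theta=Ft\le1$ from saturation. Then

$$\partial_tu=\Delta u+F\ \text{ outside the islands},\qquad u=0\ \text{ on them},\qquad u(\cdot,0)=0. \tag{1}$$

Initially there are no islands. They appear at random at the rate $\omega(u(x,t))$ per unit area, where $u$ is evaluated just before $t$. The function $\omega$ is continuous and nondecreasing, and has the form given by classical nucleation theory in two dimensions:

$$\omega(u)=(1+o(1))\,\omega_0u^\alpha e^{-K/u}\quad(u\to0),\qquad \omega_0,K>0,\ \alpha\ge0. \tag{2}$$

Island $j$, born at $(x_j,t_j)$, is the disc with center $x_j$ and area $s_j=\pi R_j^2=1+\lfloor m_j\rfloor$, where $m_j$ is the mass it has captured. Mass that lands on an island, or is covered when it grows, counts as captured. Area increments are made one at a time. Discs that overlap keep their identities, and ties go to the older island. There are finitely many births and increments, so the process is well defined.

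We write $N$ for the number of islands per unit area and $\pi\bar R^2$ for their mean area. Islands of a highly degenerate overlayer scatter incoherently [7]. The profile of an overlayer beam is therefore

$$I(k)=\sum_js_j^2\,\Phi(kR_j),\qquad \Phi(z)=\big(2J_1(z)/z\big)^2. \tag{3}$$

**Scales.** For $\Gamma\ge2$ put

$$\Lambda=\ln\Gamma,\quad u_0=K/\Gamma,\quad t_0=u_0/F,\quad \tau=t_0/\Gamma,\quad \ell^2=4\Lambda\tau,$$

and fix $\Gamma$ by $\omega(u_0)\tau\ell^2=1$. This condition reads $4K^2\omega(K/\Gamma)\Lambda\Gamma^{-4}=F^2$. For small $F$ it has a unique solution, and $\Gamma=(2+o(1))\ln(1/F)$. Physically, $\Gamma$ is the barrier during the burst in units of $k_BT$, and $\tau$ is the duration of the burst.

All limits are taken as $F\to0$ with $L/\ell\to\infty$ at an arbitrary rate. We use $t$ and the reduced time $y=(t-t_0)/\tau$ interchangeably.

**The limiting process.** Take a Poisson process of candidates $(X,y)\in\mathbb R^2\times\mathbb R$ with intensity $e^y\,dX\,dy$. Keep a candidate unless an earlier kept candidate $(X',y')$ satisfies

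$$|X-X'|^2<y-y'. \tag{4}$$

We show below that this rule has a unique outcome. Let $\mathcal P$ be the set of kept positions, and let $\chi(y)$ be the probability that $(0,y)$ is not excluded by a kept candidate. The density of $\mathcal P$ is the pure number

$$\kappa=\int_{-\infty}^\infty e^y\chi(y)\,dy .$$

## III. RESULTS

The first result gives the arrangement of the islands and their growth law.

**Theorem 1.** *We have $1/\pi\le\kappa<\infty$. For any coverage $\Theta=\Theta(F)$ in $[2u_0,1]$, the points $x_j/\ell$ converge in distribution to $\mathcal P$, and $N\ell^2\to\kappa$ in mean. In probability,*

$$N=(1+o(1))\,\frac{\kappa}{K}\,\frac{F\ln^2(1/F)}{\ln\ln(1/F)},\qquad \bar R=(1+o(1))\,\frac{\ell}{\sqrt{\pi\kappa}}\;\Theta^{1/2}. \tag{5}$$

*The pair density of $\mathcal P$ at distance $r\to0$ is asymptotic to $2r^2\int e^{2y}\chi(y)\,dy$.*

The second result gives the size distribution and the peak profile. It covers the range between the burst, at $\Theta\approx K/\Gamma$, and coverages of order one.

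**Theorem 2.** *Let $\Theta=\Gamma^{-a+o(1)}$ with $0<a<1$, and put $S=\Theta\ell^2/\kappa$. The average of $(s_j/S-1)^2$ over the islands tends to zero in probability. Also in probability,*

$$\sup_k\left|\frac{I(k)}{I(0)}-\Phi(k\bar R)\right|\to0,\qquad \mathrm{FWHM}\cdot\bar R\to2z_*\approx3.23, \tag{6}$$

*where $\Phi(z_*)=1/2$.*

In the proofs $F$ is small, and $c,C$ are positive constants independent of $F$ and $L$. A quantity is *negligible* if it is $O(\Gamma^{-p})$ for every $p$. The symbols $P,E$ refer to the nucleation events, and $B(x,r)$ is a disc. We set $h=\tau/\Gamma$, and note that $\ln\tau\le\Gamma$ and $F\tau=K/\Gamma^2$.

### A. Depletion around an island

Define

$$\varphi=\Gamma\Big(\frac u{u_0}-1\Big)=\frac u{F\tau}-\Gamma,\qquad g(y)=\frac{\omega(u_0(1+y/\Gamma))}{\omega(u_0)} .$$

Since $u\le Ft$, we have $\varphi\le y\le\Gamma^2/K$. By (2), $g(y)$ equals $(1+y/\Gamma)^\alpha\exp[y-y^2/(\Gamma+y)]$ times a bounded factor, which tends to one for $y=O(\Gamma)$. Hence, for some $C_0\ge1$,

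$$g(y)\le\min(C_0e^y,e^{2\Gamma}),\qquad g(y)=(1+o(1))e^y\ \text{ for }|y|\le\Gamma^{1/3}. \tag{7}$$

We generate the nucleation events from Poisson points $(x/\ell,y,\eta)$, $\eta>0$, of unit intensity. A point becomes an island if $\eta<g(\varphi(x,y))$. Only points with $\eta<C_0e^y$ can do so, and we call these *potential* points.

Let $X_v$ be Brownian motion with generator $\Delta$, and let $\mathbf P,\mathbf E$ refer to it. Fix the history of the islands and start $X$ at $x$. Let $T$ be the first $v$ at which $X_v$ lies on an island as it was at time $t-v$. Equation (1) gives

$$u(x,t)=F\,\mathbf E\min(T,t),\qquad y-\varphi(x,y)=\tau^{-1}\mathbf E(t-T)_+ . \tag{8}$$

We need two estimates for $X$. The first is Lévy's inequality,

$$\mathbf P\Big(\sup_{v\le H}|X_v-X_0|\ge r\Big)\le2e^{-r^2/4H}. \tag{9}$$

The second concerns a disc of radius $r\le2\sqrt H$ whose center is at distance $d$ from $X_0$. For $0<\epsilon<1$,

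$$\mathbf P\big(X\text{ visits the disc during }[(1-\epsilon)H,H]\big)\ge\frac{\epsilon\,e^{-(d+r)^2/[4(1-\epsilon)H]}}{1+\ln(4H/r^2)}. \tag{10}$$

Indeed, the mean time spent in the disc during that interval is at least $r^2/4$ times the numerator. Given a visit, it is at most $\int_0^H\min(1,r^2/4v)\,dv$, which is $r^2/4$ times the denominator.

**Lemma 1.** *If $Ft\le1/4$, then $s_j(t)\le1+32\pi Ft\,(t-t_j)$. In particular, all radii are at most $C\sqrt\tau$ up to time $2t_0$.*

*Proof.* Uncaptured atoms would have uniform density $Ft$. While the island has area $s$, every atom it has captured has visited its disc since $t_j$. By (9), the area swept in a time $H$ by a disc of area $s$ following $X$ has mean at most $2s+16\pi H$. Thus $m_j\le Ft\,[2s+16\pi(t-t_j)]$. The step from $s$ to $s+1$ requires $m_j\ge s$, and so requires $s\le32\pi Ft(t-t_j)$. For the last statement, use $u_0t_0=K\tau$. ∎

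Let $G$ be the event that, within $B(0,\Gamma^2\ell)$, no point with $0\le t\le1/F$ has $\eta\le g(-3\Gamma/4)$, and at most $\Gamma^8$ potential points have $y\le3\Lambda$. The mean numbers of such points are $O(\Gamma^6e^{-3\Gamma/4})$ and $O(\Gamma^7)$. Hence $P(G^c)\le e^{-\Gamma/2}$. On $G$, every birth in this region occurs at $u\ge u_0/4$, and therefore after time $t_0/4$.

A *trap* is a disc of radius $r_0=\Gamma^{-6}\sqrt\tau$ contained in an island. The next lemma shows that a birth soon produces a trap, however the neighboring islands compete.

**Lemma 2.** *On $G$, if $|x_j|\le\Gamma^2\ell/2$ and $y_j\le2\Lambda$, then from time $t_j+h$ on there is a trap centered within $3\sqrt\tau$ of $x_j$.*

*Proof.* Starting $X$ at $x_j$, we have $u_0/4\le\mathbf Eu(X_h,t_j-h)+Fh$. Here $Fh=u_0/\Gamma^2$, and displacements beyond $4\sqrt h$ contribute at most $2u_0e^{-4}$. The heat kernel is at most $1/(4\pi h)$. So $B(x_j,4\sqrt h)$ holds an adatom mass of at least $2u_0h$ at time $t_j-h$.

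By (9) and (10), the free path of each of these atoms visits the new nucleus during $[t_j,t_j+h]$, without leaving $B(x_j,2\sqrt\tau)$, with probability at least $c/\Gamma$. A mass of at least $c\tau\Gamma^{-3}$ is thus captured in that disc by time $t_j+h$.

By Lemma 1 and the definition of $G$, at most $\Gamma^8$ islands share this mass. One of them meets the disc and has area at least $c\tau\Gamma^{-11}>\pi r_0^2$. It contains a trap that meets the disc. ∎

The exclusion zone now follows. Write $d_j=|x-x_j|/\ell$.

**Lemma 3.** *Fix $0<\epsilon<1$, and let $y\le\Gamma$.*

*(a) If $d_j^2\ge(1+\epsilon)(y-y_j+\epsilon)$ for every island born before $y$, then $y-\varphi(x,y)\le\Gamma^{-\epsilon/6}$.*

*(b) Suppose that $G$ holds and $|x|\le\Gamma\ell$. If some island has $y_j\le\min(2\Lambda,y-\epsilon)$ and $d_j^2\le(1-\epsilon)(y-y_j)$, then $y-\varphi(x,y)\ge\Gamma^{\epsilon/3}$.*

*Proof.* (a) Island $j$ can be hit only at $v\le t-t_j$, and its radius is $o(\ell)$ by Lemma 1. A hit on any island at time $v$ therefore implies

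$$|X_v-x|^2\ge4\Lambda(1+\epsilon/2)(v+\epsilon\tau).$$

Cover $[0,t]$ by $O(\Lambda)$ intervals, on each of which $v+\epsilon\tau$ grows by the factor $1+\epsilon/4$. By (9), each contributes a probability of at most $2\Gamma^{-1-\epsilon/5}$. Equation (8) gives $y-\varphi\le2\Gamma\,\mathbf P(T\le t)$, and (a) follows.

(b) The trap of Lemma 2 is present for $v\le H=t-t_j-h$. Its distance $d$ from $x$ satisfies $(d+r_0)^2/4H\le(1-\epsilon+o(1))\Lambda$. Moreover $\ln(4H/r_0^2)\le C\Lambda$. Using (10) with $\epsilon/2$ in place of $\epsilon$, we get

$$\mathbf P(T\le H)\ge c\,\epsilon\,\Gamma^{-1+\epsilon/2}/\Lambda .$$

On this event $t-T\ge t_j\ge\Gamma\tau/4$. Now use (8). ∎

### B. The end of nucleation

The unscreened nucleation rate grows like $e^y$, so even rare gaps between the islands must be controlled. Put $y_*=5\Lambda^6$.

**Lemma 4.** *There is a constant $Y_0$ with the following property. For any $x$ and $Y_0\le Y\le y_*$, except with probability $CYe^{-3Y}$, some island has $y_j\le2\ln Y$ and $d_j^2\le0.9\,(Y-y_j)\le4Y$.*

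*Proof.* Except with probability $e^{-cY^2}$, there is a point $(x',y',\eta)$ with $|x'-x|\le\ell$, $2\ln Y-1\le y'\le2\ln Y$ and $\eta<e^{y'}/2$. Apply (7) and Lemma 3(a) with $\epsilon=0.1$. Either this point becomes an island, or an earlier island violates the hypothesis of Lemma 3(a) at $(x',y')$. In both cases some island has $y_j\le2\ln Y$ and

$$d_j\le1+\sqrt{1.1\,(2\ln Y-y_j+0.1)} .$$

The mean number of potential points that satisfy this inequality with $y_j<-3Y$ is at most $CYe^{-3Y}$. If there are none, then $-y_j\le\frac34(Y-y_j)$. Since $1.1\times\frac34<0.9$, the claim holds for large $Y$. ∎

Take $x=0$ and $Y=y$. On $G$ and the event of Lemma 4, Lemma 3(b) gives $\varphi\le y-\Gamma^{1/30}$. Off these events we use $g(\varphi)\le C_0e^y$. Hence

$$Eg(\varphi(0,y))\le Cye^{-2y},\qquad Y_0\le y\le y_*. \tag{11}$$

For later times, let $G'$ be the event that $G$ holds and that the conclusion of Lemma 4, with $Y=\Lambda^2$, holds on a grid of mesh $\ell$ in $B(0,3\Gamma\ell)$. Its complement has negligible probability. On $G'$, from $y=2\Lambda+1$ on, every point of $B(0,2\Gamma\ell)$ is within $3\Lambda\ell$ of the center of a trap.

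By (10), a path starting in this disc hits a trap within a time $\Lambda^2\ell^2$ with probability at least $c/\Lambda$. Apply this to $\Lambda^3$ successive intervals, and use (9) for the chance of leaving the disc. For $|x|\le\Gamma\ell$ and $y\ge y_*$, it follows that $\mathbf P(T>4\Lambda^6\tau)$ is negligible. By (8),

$$u(x,y)\le5\Lambda^6F\tau\qquad\text{on }G',\ \text{ for }|x|\le\Gamma\ell,\ y\ge y_*. \tag{12}$$

Off $G'$ the bound $g\le e^{2\Gamma}$ is too weak. There we use the fact that nucleation limits its own rate.

**Lemma 5.** *Except with probability $e^{-\Gamma^2/2}$, we have $\varphi(0,y)\le5\Lambda$ at all times.*

*Proof.* Consider the cylinders

$$Z(z,t)=B(z,\sqrt h/2)\times[t-3h/4,\,t-h/2],\qquad |z|^2\le\Gamma^2\tau/K,\quad t_0\le t\le1/F .$$

Each contains a cell of a fixed space-time grid that has $\Gamma^{O(1)}$ cells, each of reduced volume $c/(\Gamma^2\Lambda)$. Since $g(5\Lambda-1)\ge c\Gamma^5$, except with the stated probability every cylinder contains a point with $\eta<g(5\Lambda-1)$. Assume that this is so.

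We claim that $\varphi\le b$ throughout the plane, where $b(x)=5\Lambda+|x|^2/\tau$. This is clear up to time $t_0$, and we proceed in time steps of length $h$. Suppose it holds up to $t-h$, but $\varphi(z,t)>b(z)$. Then $|z|^2<\Gamma^2\tau/K$. For $t-h\le t'\le t$ put

$$W(x,t')=b(x)-\varphi(x,t')+5(t'-t+h)/\tau .$$

This function solves the heat equation off the islands. Everywhere it satisfies $W(x,t')\ge\mathbf EW(X_v,t'-v)$. Thus $W\ge0$, while $W(z,t)<5/\Gamma$.

Start $X$ at $z$. From $u(z,t)\le Fh+\mathbf E[u(X_h,t-h);T>h]$ we obtain

$$\varphi(z,t)\le b(z)+5/\Gamma-\Gamma\,\mathbf P(T\le h).$$

Hence $\mathbf P(T\le h)<5/\Gamma^2$. If an island met $B(z,\sqrt h)$ at time $t-h/4$, it would contain a disc of unit area meeting $B(z,\sqrt h)$, and (10) would give $\mathbf P(T\le h)\ge c/\Gamma$. So $B(z,\sqrt h)$ is free of islands up to time $t-h/4$.

Since $\mathbf EW(X_{h/3},t-h/3)<5/\Gamma$, we have $W(x,t-h/3)\le C/\Gamma$ at some $x\in B(z,\sqrt h/2)$. The parabolic Harnack inequality [14] bounds a nonnegative solution of the heat equation on a compact part of a cylinder by a constant times its value at a later interior point. The constant depends only on the scaled geometry. It gives $W\le C/\Gamma$ on $Z(z,t)$, so $\varphi\ge5\Lambda-1$ there. An island is therefore born in $Z(z,t)$, a contradiction. ∎

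Combining (7), (12) and Lemma 5, we find for $y\ge y_*$

$$Eg(\varphi(0,y))\le C_0e^{5\Lambda^6-\Gamma}+C_0\Gamma^5P(G'^c)+e^{2\Gamma-\Gamma^2/2}. \tag{13}$$

This is negligible, and remains so after integration over $y\le\Gamma^2/K$.

### C. Proof of Theorem 1

We use a finite-ancestry argument of the kind familiar from random sequential adsorption [15]. Call a potential point $(X',y')$ a predecessor of $(X,y)$ if $y'<y$ and $|X-X'|^2\le2(y-y'+1)$. The mean number of chains of $p$ successive predecessors is

$$(2\pi C_0e^y)^p\prod_{i=1}^p\int_0^\infty(v+1)e^{-iv}dv\le\frac{(4\pi C_0e^y)^p}{p!}.$$

Every point thus has finitely many ancestors. Taking as candidates the points with $\eta<e^y$, we see that rule (4) determines $\mathcal P$ uniquely. Being a translation-covariant function of a Poisson process, $\mathcal P$ is ergodic.

Use the same reduced points for every $F$, restricted to the square of side $L/\ell$ centered at the origin. A periodic image is never nearer to the origin than the point itself. So for large $L/\ell$ periodicity gives a fixed point no new predecessors.

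We now show, by induction over its ancestors, that on $G$ and for small $F$ a given point becomes an island exactly when it is a kept candidate. Almost surely there are no ties in (4), and $\eta\ne e^y$.

- If a kept candidate excludes the point, Lemma 3(b) applies for some $\epsilon$. Then $g(\varphi)\to0$, and no island is born.
- Otherwise Lemma 3(a) applies for some $\epsilon$, since its hypothesis is automatic for islands that are not predecessors. Then $g(\varphi)\to e^y$, and an island is born exactly when $\eta<e^y$.

The same argument at a fixed point $(0,y)$ gives $Eg(\varphi(0,y))\to e^y\chi(y)$. By (11), $\chi(y)\le Cye^{-3y}$ for large $y$, so $\kappa<\infty$. The region in (4) contains no candidate with probability $\exp(-\pi e^y)$. Hence $\chi(y)\ge\exp(-\pi e^y)$, which gives $\kappa\ge1/\pi$.

By translation invariance, $E[N\ell^2]$ is the integral of $Eg(\varphi(0,y))$ up to the final value of $y$, which is at least $\Gamma$. Equations (7), (11) and (13) give $E[N\ell^2]\to\kappa$. They also show that the mean reduced density of births after a large fixed $y$ is uniformly small. The centers therefore converge to $\mathcal P$.

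Let $\nu_M$ be the number of centers in a square of side $M\ell$. It converges in probability and its mean converges, so it converges in mean. Averaging over translations of the square gives

$$E|N\ell^2-\kappa|\le E|\nu_M/M^2-\kappa| .$$

Let $F\to0$ and then $M\to\infty$. The right side tends to zero by the ergodic theorem. Since $\ell^{-2}=F\Gamma^2/(4K\Lambda)$, the first formula of (5) follows.

By conservation of mass, $\pi\bar R^2N=\Theta-L^{-2}\int u+O(N)$. By (12), $Eu=o(u_0)$, and also $EN=o(u_0)$. This gives the second formula.

Finally, the pair density is $2\iint_{y<y'}e^{y+y'}p\,dy\,dy'$, where $p$ is the probability that two candidates inserted at distance $r$, at times $y$ and $y'$, are both kept. We have $p\le\chi(y)$, and $p=0$ for $y'>y+r^2$. For $y'<y+r^2$, the regions (4) of the two points contain the same Poisson candidates with probability tending to one as $r\to0$. Thus $p\to\chi(y)$, and dominated convergence completes the proof. ∎

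### D. Proof of Theorem 2

Write $[f]=(\ell^2/L^2)\,E\sum_jf_j$. We have just shown that $[1]\to\kappa$ and $[s]/S\to\kappa$. To obtain $[(s/S-1)^2]\to0$ it suffices to prove

$$[s^2]\le(\kappa+o(1))S^2. \tag{14}$$

We use the logarithmic test functions of homogenization theory for perforated domains [16]. Put

$$t=\Theta/F,\qquad t_1=t/\Lambda^7\gg t_0,\qquad \sigma=\frac{4\pi}{a\Lambda},\qquad \xi^2=\frac{\ell^2}{\kappa\sigma}.$$

If $\mu$ is the spatial distribution of the mass captured between times $t'$ and $t''$, then (1) gives, for Lipschitz $\psi$,

$$\int\psi\,d\mu=\int\psi\,[u(t')-u(t'')]+\int_{t'}^{t''}\!\!\int(F\psi-\nabla u\cdot\nabla\psi). \tag{15}$$

*Step 1: oversized islands can be ignored.* Call an island regular if $s_j(t')\le\Lambda^6Ft'\ell^2$ for both $t'=t_1$ and $t'=t$. We claim that on $G'$ every island with $|x_j|\le\ell$ and $y_j\ge-5\Lambda$ is regular.

By Lemma 1 its area at $y_*$ is at most $Cu_0\Lambda^6\tau\le C\Lambda^5Ft'\ell^2$. In (15) take a smooth $\psi\ge0$, equal to one on $B(0,2\ell)$ and supported in $B(0,4\ell)$, and integrate by parts. By (12), the mass captured in $B(0,2\ell)$ between $y_*$ and $t'$ is also at most $C\Lambda^5Ft'\ell^2$. This is $o(\ell^2)$, so the island never grows out of that disc, and the claim follows.

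The mean number of islands with $|x_j|\le\ell$ and $|y_j|>5\Lambda$ is $O(\Gamma^{-5})$, by (7), (11) and (13). The number with $|y_j|\le5\Lambda$ has second moment $O(\Gamma^{10})$, so its mean on $G'^c$ is negligible. Lemma 1 gives $s_j/S\le C\Gamma^2$ for every island. Irregular islands therefore contribute $O(S^2/\Gamma)$ to $[s^2]$.

*Step 2: most squares contain many large discs.* Fix a small $\epsilon>0$ and put $r_1^2=\Theta\ell^2\Lambda^{-9}$. Call a square $Q$ of side $M\ell$ good if it contains $\nu=\lceil(1-\epsilon)\kappa M^2\rceil$ disjoint discs $B_i=B(x_i,\delta\ell)$ such that each $B(x_i,r_1)$ lies in an island at time $t_1$. We claim that, for a large integer $M$ and then a small $\delta$, the square is bad with probability at most $2\epsilon$.

By Section C, except with probability $\epsilon+o(1)$, there are $\nu$ centers in $Q$ that are born before $y=2\Lambda$ and lie farther than $4\delta\ell$ from all other centers and from $\partial Q$. By translation invariance, the probability that an island of radius above $\delta\ell$ meets $Q$ is at most $C(M,\delta)\,[s]/\ell^2$, which tends to zero. If none does, all mass captured in $B(x_i,3\delta\ell)$ goes to island $i$.

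On $G$, let $z$ be the center of the trap that Lemma 2 provides near $x_i$. A path starting in $B(z,\delta\ell)$ hits the trap before leaving $B(z,2\delta\ell)$ with probability at least $\ln2/\ln(2\delta\ell/r_0)\ge c/\Lambda$. It remains in $B(z,2\delta\ell)$ for longer than $t_1/2$ with probability $O(\ell^2/t_1)=o(1/\Lambda)$. Atoms deposited during $[t_1/4,t_1/2]$ thus give

$$s_i(t_1)\ge c\,\delta^2\ell^2Ft_1/\Lambda>\pi r_1^2 .$$

This proves the claim.

*Step 3: a sharp bound on the gradient.* Write $u_V$ for the average of $u$ over a set $V$, and $\|\cdot\|_V$ for the $L^2$ norm on $V$. If $u$ vanishes on $B(z,r)$, radial integration and the Cauchy–Schwarz inequality give

$$u_{B(z,\rho)}\le\Big(\frac{\ln(\rho/r)}{2\pi}\Big)^{1/2}\|\nabla u\|_{B(z,\rho)}. \tag{16}$$

Consider a time in $[t_1,t]$. For $r=r_1$ and $\rho=\delta\ell$, the prefactor is $(1+o(1))\sigma^{-1/2}$. The Poincaré inequality gives $|u_Q-u_{B_i}|\le C(M,\delta)\|\nabla u\|_Q$. Average over $i$, and recall that $\sigma\to0$. In a good square we find $u_Q\le(1+o(1))(\sigma\nu)^{-1/2}\|\nabla u\|_Q$. Hence

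$$E[u_Q;\,Q\text{ good}]\le(1+o(1))(1-\epsilon)^{-1/2}\,\xi\,(E|\nabla u|^2)^{1/2}.$$

To treat bad squares, divide $Q$ into cells $V$ of side $\ell$. For a cell with center $x$, let $p_V$ be the least positive integer $p$ such that a trap is centered within $p\ell$ of $x$ at time $t_1$. Lemmas 2 and 4 give $P(p_V>p)\le Ce^{-cp^2}$ for $p\le\Lambda$. If $p_V=p\le\Lambda$, apply (16) around the trap with $\rho=2p\ell$. This gives

$$u_V\le Cp^2\Lambda^{1/2}\|\nabla u\|_{B(x,3p\ell)} .$$

By the Cauchy–Schwarz inequality,

$$E[u_V;\,Q\text{ bad},\,p_V\le\Lambda]\le C\xi\,(E|\nabla u|^2)^{1/2}\sum_pp^3\epsilon^{1/4}e^{-cp^2},$$

with constants independent of $\epsilon$, $M$ and $\delta$. The event $p_V>\Lambda$ contributes a negligible amount. Since $\epsilon$ is arbitrary,

$$Eu\le(1+o(1))\,\xi\,(E|\nabla u|^2)^{1/2}+F\tau. \tag{17}$$

Let $\mathcal E$ be the time average of $E|\nabla u|^2$ over $[t_1,t]$. Multiply (1) by $u$ and integrate. Births and area increments only decrease $\int u^2$, so

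$$(t-t_1)\,\mathcal E\le F\int_{t_1}^tEu\,dt'+\tfrac12Eu(t_1)^2 .$$

By (12), $Eu(t_1)^2\le C\Lambda^{12}F^2\tau^2=o(F^2\tau t)$. With (17), this yields $\mathcal E\le(1+o(1))F\xi\sqrt{\mathcal E}+2F^2\tau$. As $\tau=o(\xi^2)$,

$$\sqrt{\mathcal E}\le(1+o(1))F\xi. \tag{18}$$

*Step 4: the second moment.* For a regular island let $q_j$ be the mass it captures between $t_1$ and $t$. For the others put $q_j=0$. Regular islands have radius at most $r_2$, where $r_2^2=\Lambda^6\Theta\ell^2$. Define

$$\psi_j(x)=\min\Big(1,\ \frac{\ln_+(\ell/|x-x_j|)}{\ln(\ell/r_2)}\Big),\qquad \psi=\max_jq_j\psi_j .$$

Then $\int|\nabla\psi_j|^2=(1+o(1))\sigma$ and $\int\psi_j\le C\ell^2/\Lambda$. Because $\psi$ is a maximum, $\int|\nabla\psi|^2\le(1+o(1))\sigma\sum q_j^2$, however the supports overlap.

Since $\psi\ge q_j$ on island $j$, the left side of (15) for the interval $[t_1,t]$ is at least $\sum q_j^2$. On the right side use $u(t_1)\le Ft_1$ and $\sum q_j\le\Theta L^2$. Taking expectations and applying the Cauchy–Schwarz inequality gives

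$$[q^2]\le C\Theta^2\ell^4/\Lambda+(1+o(1))\,[q^2]^{1/2}\,\ell\,t\sqrt{\sigma\mathcal E}.$$

The first term is $o(S^2)$. By (18), $\ell t\sqrt{\sigma\mathcal E}\le(1+o(1))\sqrt\kappa\,S$. Thus $[q^2]\le(\kappa+o(1))S^2$. A regular island has $s_j(t)\le q_j+s_j(t_1)+1=q_j+o(S)$. Together with Step 1, this proves (14).

Since $N\ell^2\to\kappa$, the average of $(s_j/S-1)^2$ tends to zero in probability. For each $\epsilon>0$, islands with $|s_j/S-1|>\epsilon$ then carry a vanishing fraction of $\sum s_j^2$. Also $\Phi(\lambda z)\to\Phi(z)$ uniformly in $z$ as $\lambda\to1$. The first part of (6) now follows from (3). The second follows because $\Phi$ takes the value $1/2$ only at $z_*$, where it crosses that level. ∎

## IV. DISCUSSION

Every nucleation rate of the form (2) gives the same exponent $n=1/2$, the same pattern $\mathcal P$ of centers and, at low coverage, the same peak shape. Temperature and material enter only through the scales. These systems thus form a universality class of the kind asked about in [6]. The exponent agrees with the formal limit $i\to\infty$ of the rate-equation value $(i+1)/(2i+4)$.

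Rate equations do not, however, give the right density. Consider

$$\dot u=F-\sigma(t)Nu,\qquad \dot N=\omega(u),$$

with any capture number $\sigma(t)\ge c/\Lambda$. This is the order appropriate to discs covering a fraction $\Gamma^{-O(1)}$ of the surface. Suppose $N$ reaches $N_1=4F\Lambda/(cu_0)$, at a moment when $u=u_1$. Since $\dot u\le F$, we have $F^{-1}\int_0^{u_1}\omega\le N_1$. From then on $\dot u\le-F$ whenever $u\ge u_0/2$. Therefore

$$N\le2N_1+\omega(u_0/2)/F\le C\,\frac{\Lambda^2}{\Gamma}\,\ell^{-2}.$$

The density (5) is larger by a factor of at least $c\Gamma/\ln^2\Gamma$, which diverges. During the burst an adatom travels a distance of order $\sqrt\tau$, which is less than the island spacing $\ell$. The depletion is therefore concentrated near each island instead of being shared over the surface. The quadratic vanishing of the pair density is a signature of this regime that microscopy could test.

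The results have limits. They are theorems about the model of Section II, which takes the rate (2) as given, treats stable islands as perfect sinks, and omits the Gibbs–Thomson shift and the deformation of islands that touch. The limit is approached slowly, since $\Lambda$ grows only as $\ln\ln(1/F)$. The constant $\kappa$ is defined exactly, but we have not evaluated it.

The law (5) holds up to $\Theta=1$, whereas the peak shape (6) is proved only for coverages that tend to zero. It is not claimed for the range $0.1\le\Theta\le0.5$ studied in [6]. The value $n=1/2$ is close to the measured $0.54\pm0.03$, but this alone does not show that Pb on Cu(001) at 150 K nucleates over a high barrier. The nearly linear flux dependence of $N$ in (5) would be a sharper test.
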